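\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\can}{\mathrm{can}}

\begin{document}
\title[Canonical thresholds of threefold pairs]{Classification of canonical and $\eps$-canonical thresholds of threefold pairs}
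\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the canonical thresholds $\ct(X,B;D)$ of threefold pairs for arbitrary sets of real coefficients. More generally, we determine the $\eps$-canonical thresholds for every $\eps\ge0$, and all minimal log discrepancies $\ge1$ of pairs on terminal threefolds. The case $B=0$, $\eps=0$ is the theorem of Chen, Chen and Wu that $\frac45$ is the only positive threshold not attained on a smooth threefold. We show that there are finitely many such exceptions for any finite set of rational boundary coefficients, and that this fails for real coefficients.
\end{abstract}
\maketitle

\section{Introduction}

All varieties in this paper are quasi-projective over $\bC$.

Let $(X,B)$ be a pair with $B\ge0$, and let $D\ne0$ be an effective $\bR$-Cartier divisor. For $\eps\ge0$, call a pair \emph{$\eps$-canonical} if every exceptional prime divisor over it has discrepancy at least $\eps$, and put
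\[
\ct_\eps(X,B;D):=\sup\{t\ge0\mid (X,B+tD)\text{ is $\eps$-canonical}\}.
\]
For $\eps=0$ this is the canonical threshold, one of the invariants that control the Sarkisov program \cite{Co}. It can be positive only if $\eps<1$. Given sets $I\subseteq[0,1]$ and $J\subseteq\bR_{\ge0}$, both containing $0$, let $\cT_3^\eps(I,J)$ be the set of positive numbers $\ct_\eps(X,B;D)$, where $\dim X=3$ and the coefficients of $B$ and $D$ lie in $I$ and $J$ respectively. Requiring $X$ to be smooth defines the subset $\cT^\eps_{3,\sm}(I,J)$. We omit $J$ when $J=\bZ_{\ge0}$.

Most is known about the set $\cT_3^{\can}$ of canonical thresholds of prime divisors with $B=0$, and about its smooth part $\cT^{\can}_{3,\sm}$. Prokhorov \cite{Pr} found the gap $(\frac56,1)$ and the value $\frac45$. Stepanov \cite{St} proved the ACC for $\cT^{\can}_{3,\sm}$. J.-J.~Chen \cite{C1} proved it for $\cT_3^{\can}$ and found all values above $\frac12$. Finally J.-J.~Chen, J.-C.~Chen and Wu \cite{CCW} identified $\cT^{\can}_{3,\sm}$ with the set of log canonical thresholds of plane curves and proved
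\begin{equation}\label{eq:CCW}
\cT_3^{\can}=\{0\}\cup\{\tfrac45\}\cup\cT^{\can}_{3,\sm}.
\end{equation}
For $B\neq0$ or $\eps>0$, the results we know of are qualitative. The ACC for $\cT^0_3(I,J)$, when $I$ and $J$ satisfy the DCC, is due to Han, Liu and Luo \cite{HLL} and to Chen \cite{C2}. The ACC for minimal log discrepancies $\ge 1$ on terminal threefolds is also proved in \cite{HLL}.

We describe $\cT_3^\eps(I,J)$ for all $\eps$, $I$ and $J$. Write $\langle\cdots\rangle$ for the submonoid of $\bZ_{\ge0}$ with the given generators, and $[m/a]_r\in\{0,\dots,r-1\}$ for the residue of $ma^{-1}$ modulo $r$. A \emph{datum} is a quadruple $(\alpha,\beta,a,n)$ of positive integers with
\[
\alpha+\beta=an,\qquad \gcd(\alpha,\beta)=\gcd(a,n)=1 .
\]
Its entries are pairwise coprime. Put $\Gamma=\langle\alpha,\beta,a\rangle$ and, for $r\in\{\alpha,\beta\}$,
\[
\rho_r(m):=\min\bigl\{[g/a]_r+l[n/a]_r+l'[-n/a]_r\bigm| m=g+(l-l')n,\ g\in\Gamma,\ l,l'\in\bZ_{\ge0}\bigr\}.
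\]
If $m\in\Gamma$, this is simply $[m/a]_r$. A vector $c=(c_1,\dots,c_s)$ of positive real numbers is \emph{$\eps$-admissible} if there are positive integers $m_1,\dots,m_s$, its \emph{multiplicities}, such that one of the following holds.
\begin{enumerate}
\item[(O)] $\sum c_im_i+\eps=1$.
\item[(W)] For some datum, all $m_i$ lie in $\langle\alpha,\beta,a,n\rangle$, and
\[
\textstyle\sum c_im_i+\eps n=a,\qquad \sum c_i\rho_r(m_i)+\eps[n/a]_r\le1\quad(r=\alpha,\beta).
\]
\item[(E)] $\sum c_im_i+\eps=4$ and $\sum c_i\lceil m_i/5\rceil+\eps\le1$.
\end{enumerate}

Our first result is local.

\begin{thm}\label{thm:mld}
Let $\eps\ge0$ and $c\in(0,1]^s$. There are a terminal threefold germ $P\in X$ and distinct $\bQ$-Cartier prime divisors $S_i\ni P$ with $\mld_P(X,\sum c_iS_i)=1+\eps$ if and only if $c$ is $\eps$-admissible.
\end{thm}

It leads to the main theorem, in which $X$ need not be terminal or $\bQ$-Gorenstein.

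\begin{thm}\label{thm:main}
Let $0\le\eps<1$. A number $t>0$ lies in $\cT_3^\eps(I,J)$ if and only if there is an $\eps$-admissible vector with entries $c_i=b_i+td_i$, where $b_i\in I$, $d_i\in J$ and some $d_i\ne0$, such that
\begin{equation}\label{eq:curves}
c_i\le1-\eps\quad\text{and}\quad c_i+c_j\le1-\eps\quad(i\ne j).
\end{equation}
\end{thm}

Without a boundary, type (E) contributes at most one new value for each $\eps$. Let $C_\eps$ consist of the numbers $\frac{1-\eps}m$ with $m\in\bN$, and of the numbers $t=\frac{a-n\eps}{m}$, where $(\alpha,\beta,a,n)$ is a datum, $0\ne m\in\Gamma$, and $t[m/a]_r+\eps[n/a]_r\le1$ for $r=\alpha,\beta$.

\begin{thm}\label{thm:noB}
For $0\le\eps<1$ we have
$\cT^\eps_3(\{0\})=\bigl(C_\eps\cup\{\frac{4-\eps}5\}\bigr)\cap(0,1-\eps]$.
Every value is attained with $D$ prime.
\end{thm}

For $\eps=0$ this gives \eqref{eq:CCW}, which we do not use in the proofs. The relation with plane curves also extends to every $\eps$ (Corollary \ref{cor:plane}). The last theorem says how much of \eqref{eq:CCW} survives when there is a boundary.

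\begin{thm}\label{thm:compare}
\begin{enumerate}
\item If $I\subseteq\frac1N\bZ$ with $N\in\bN$, then $\cT^0_3(I)\setminus\cT^0_{3,\sm}(I)$ is finite. Its elements are fractions with denominator less than $16N^6$.
\item If $I=\{0,b\}$ with $b\in(\frac12,\frac45)$ irrational, then $\cT^0_3(I)\setminus\cT^0_{3,\sm}(I)$ is infinite.
\item For every $n\ge2$ there are a set $I=\{0,b_1,b_2,b_3\}$ and an element of $\cT^0_3(I)$ that is not attained on any terminal threefold whose points all have index less than $n$.
\end{enumerate}
\end{thm}

We now outline the proof of Theorem \ref{thm:mld}. Types (O), (W) and (E) are realized by monomial linear systems on a node, on $\{xy=z^n+u^a\}/\frac1n(\alpha,\beta,a,0)$, and on Prokhorov's example $\{xy=z^2+u^3\}$. As in \cite{CCW}, the main test for canonicity is a Kawamata blow-up.

For the converse, we take a divisorial contraction that computes the canonical threshold of the maximal ideal $\fm$. If $\fm$ has order one along its exceptional divisor, then that divisor computes the minimal log discrepancy. Divisorial contractions were used to compute minimal log discrepancies at smooth and $cA/n$ points in \cite{HLL}. Kawakita's classification and Riemann--Roch formula \cite{K05} show that the order is one except in three numerical cases, which we treat with economic resolutions. The inequalities in (W) and (E) then come from divisors of minimal discrepancy over the singular points of the blow-up. This comparison is the idea behind the auxiliary weights of \cite{C1,CCW}. The new difficulty for pairs is that a multiplicity can lie outside $\Gamma$, and this is what the functions $\rho_r$ account for.

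We do not treat $\eps<0$, or minimal log discrepancies at a closed point of a non-terminal germ.

\section{Classification of minimal log discrepancies}

We write $k_F$ for the discrepancy of a prime divisor $F$ over a terminal threefold $X$. A \emph{movable boundary} $\cM$ is a non-negative real combination of linear systems without fixed components. The order of a system along $F$ is that of a general member. The pair $(X,\cM)$ is canonical if $\ord_F\cM\le k_F$ for all exceptional $F$, and $F$ is \emph{crepant} if equality holds. Subscripts denote proper transforms. We identify an ideal with the linear system spanned by a set of generators.

We use the following standard facts, where $P\in X$ has index $n$ and maximal ideal $\fm$.
\begin{enumerate}
\item[(T1)] Every $\bQ$-Cartier integral divisor is linearly equivalent at $P$ to a multiple of $K_X$ \cite[Corollary 5.2]{Ka88}.
\item[(T2)] If $n\ge2$, some $F$ with center $P$ has $k_F=1/n$ \cite{Ka92}.
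\item[(T3)] $\ord_F\fm\le nk_F$ for every $F$ with center $P$. Indeed, a general $S\in|-K_X|$ through $P$ is Du Val \cite[(6.4)]{Re}, so $(X,S)$ is canonical, and $nS$ is Cartier.
\item[(T4)] If $X$ is $\bQ$-factorial and $(X,\cM)$ is canonical with a crepant divisor, then some crepant divisor is extracted by a divisorial contraction $Y\to X$ with $Y$ terminal \cite[(2.10)]{Co}.
\item[(T5)] If the minimal log discrepancy of $(X,\Delta)$ at the generic point of a curve $C$ is at least $1$, then it equals $2-\mult_C\Delta$ \cite[\S2.1]{HLL}.
\end{enumerate}

The Kawamata blow-up of a terminal point $\frac1r(1,b,r-b)$, $0<b<r$, is the weighted blow-up with these weights. Its discrepancy is $1/r$. The next lemma is essentially due to Kawamata.

\begin{lem}\label{lem:Kaw}
Let $Y_1\to Y$ be the Kawamata blow-up of a point $Q$ of index $r\ge 2$, with exceptional divisor $F$. If a movable boundary $\cM$ has $\ord_F\cM\le1/r$, then $(Y,\cM)$ is canonical near $Q$ and $(Y_1,\cM_{Y_1})$ is canonical near $F$.
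\end{lem}

\begin{proof}
Suppose that the canonical threshold of $\cM$ near $Q$ is less than $1$. By (T4) it is computed by a divisorial contraction whose center contains $Q$. By \cite{Ka96} the only such contraction is $Y_1\to Y$, which contradicts the hypothesis. For the second assertion, add a multiple of $\fm_Q$ to $\cM$ so that $F$ becomes crepant, and apply the first.
\end{proof}

\begin{lem}\label{lem:arith}
Fix a datum.
\begin{enumerate}
\item The function $\rho_r$ is subadditive, and $\rho_r(m)\equiv[m/a]_r\pmod r$. Hence $\rho_r(m)\ge[m/a]_r$, with equality for $m\in\Gamma\cup\{n\}$.
\item For $m\ge0$ there is an integer $\delta(m)\ge-1$ with
\[
nm=[m/a]_\beta\,\alpha+[m/a]_\alpha\,\beta+\delta(m)\alpha\beta .
\]
The conditions $m\in\Gamma$, $nm\in\langle\alpha,\beta\rangle$ and $\delta(m)\ge0$ are equivalent.
\item Every $g\in\Gamma$ can be written as $i\alpha+j\beta+ha$ with $i,j,h\in\bZ_{\ge0}$ and $jn+h=[g/a]_\alpha$. The same holds with $\alpha$ and $\beta$ interchanged.
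\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition. Write $nm=p\alpha+q\beta$ with $p,q\in\bZ$. Since $an=\alpha+\beta$, we have $p\equiv[m/a]_\beta\pmod\beta$ and $q\equiv[m/a]_\alpha\pmod\alpha$. This gives the formula in (2), and shows that $nm\in\langle\alpha,\beta\rangle$ exactly when $\delta(m)\ge0$. In that case we may take $p\ge0$ and $q=[m/a]_\alpha$. Reduction modulo $n$ gives $n\mid p-q$. One of the two expressions
\[
m=\tfrac{p-q}n\,\alpha+qa=\tfrac{q-p}n\,\beta+pa
\]
has non-negative coefficients, so $m\in\Gamma$. As $n\Gamma\subseteq\langle\alpha,\beta\rangle$, both (2) and (3) follow.
\end{proof}

From now on we put $c_0=\eps$ and $m_0=n$, where $n=1$ in types (O) and (E). The conditions in (W) become $\sum_{i\ge0}c_im_i=a$ and $\sum_{i\ge0}c_i\rho_r(m_i)\le1$.

\begin{prop}\label{prop:exist}
Let $c\in(0,1]^s$ be $\eps$-admissible. Then there are a terminal germ $P\in X$ and distinct $\bQ$-Cartier prime divisors $S_i\ni P$ such that $\mld_P(X,\sum c_iS_i)=1+\eps$ and $(X,\sum S_i)$ is log smooth outside $P$. In type \textup{(W)}, the point $P$ has index $n$, and it is smooth if $n=1$.
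\end{prop}

\begin{proof}
\noindent\textbf{Type (W).} We may assume $\alpha\le\beta$. Give $x,y,z,u$ the weights $\alpha,\beta,a,n$, and put
\[
\widetilde X=\{xy=z^n+u^a\}\subset\bC^4,\qquad X=\widetilde X/\tfrac1n(\alpha,\beta,a,0).
\]
The origin $P\in X$ is terminal of index $n$, and it is smooth if $n=1$. The weighted blow-up with weights $\frac1n(\alpha,\beta,a,n)$ is
\[
Y=\bigl((\widetilde X\setminus\{0\})\times\bC_e\bigr)/\bC^*,
\]
where $e$ has weight $-n$. Its exceptional divisor $E=\{e=0\}$ has discrepancy $a/n$. Let $Q_x$ and $Q_y$ be the $x$- and $y$-coordinate points of $E$, and let $Q_0=\{x=y=e=0\}$. The variety $Y$ is smooth outside $Q_x$ and $Q_y$. At these points it is $\bC^3_{z,u,e}/\frac1r(a,n,-n)$, with $r=\alpha$ and $r=\beta$ respectively.

For $0\ne m\in\langle\alpha,\beta,a,n\rangle$, consider the $\mathcal O_X$-module spanned by the monomials with weight in $m+n\bZ_{\ge0}$. Let $\cM(m)$ be the linear system spanned by finitely many monomial generators of this module. Its base locus is $P$, its order along $E$ is $m/n$, and $\cM(n)=\fm$. The system $\cM(m)_Y$ is locally generated by the monomials of weight $m$ in $x,y,z,u,e$. Put $\cM=\sum_{i\ge0}c_i\cM(m_i)$. Then $E$ is crepant for $(X,\cM)$.

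\begin{claim}\label{claim:can}
The pair $(Y,\cM_Y)$ is canonical.
\end{claim}

\begin{proof}[Proof of the Claim]
\emph{Near $Q_x$ and $Q_y$.} By symmetry we treat $Q_x$. If $\alpha=1$, the monomials $x^{m_i}$ show that $Q_x$ is not a base point. Otherwise let $F$ be the divisor of the Kawamata blow-up of $Q_x$, and put $\nu=\alpha\ord_F$. Then
\[
\nu(x)=0,\quad\nu(z)=1,\quad\nu(u)=[n/a]_\alpha,\quad\nu(e)=[-n/a]_\alpha,\quad\nu(y)\le n .
\]
By Lemma \ref{lem:arith}(3), each $g\in\Gamma$ is the weight of a monomial in $x,y,z$ with $\nu\le[g/a]_\alpha$. Multiplying by $u^le^{l'}$ gives $\nu(\cM(m)_Y)\le\rho_\alpha(m)$. Thus $\nu(\cM_Y)\le1$, and Lemma \ref{lem:Kaw} applies.

\emph{Near $Q\in E\setminus\{Q_x,Q_y,Q_0\}$.} At most one of $x,y,z,u$ vanishes at $Q$. If none does, $Q$ is not a base point. If the coordinate $w$ does, then $w$ and $e$ are part of a system of local coordinates, and all our systems are generated by monomials in $w,e$. So $\mult_Q\cM_Y$ equals the multiplicity along the irreducible curve $\{w=e=0\}$. This curve contains $Q_x$ or $Q_y$, so the multiplicity is at most $1$ by the first step. Hence the pair is canonical near $Q$.

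\emph{Divisors with center $Q_0$.} Here $x,y,e$ are local coordinates and $z,u$ are units. If $a=1$ or $n=1$, then $Q_0$ is not a base point. So let $a,n\ge2$, which gives $\beta\ge a$. For each $i\ge0$, choose a monomial in $x,y,z,u$ of weight $m_i$ whose $x$-degree $p_i$ is minimal. Let $q_i$ be its $y$-degree. Then $\sum c_iq_i\le a/\beta\le1$.

We show that $p:=p_i\le\rho_\beta(m_i)$. We may assume $p\ge1$. Let $m_i=g+(l-l')n$ attain the minimum that defines $\rho_\beta(m_i)$. If $l'=0$, Lemma \ref{lem:arith}(3) gives a monomial of weight $m_i$ with $x$-degree at most $[g/a]_\beta$, and we are done. If $l'\ge1$, it suffices to prove $\sigma:=[-n/a]_\beta\ge p$. The monomials $x^a$ and $x^n$ have the same weights as $z^\alpha$ and $u^\alpha$. So the minimality of $p$ gives $p<\min\{a,n\}$, and hence $(a-1)n\ge ap$. Minimality also gives $p\alpha\notin\langle a,n\rangle$, so $p\alpha\le an-a-n<(a-1)n$. Since $a\sigma+n$ is a positive multiple of $\beta$,
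\[
a\sigma\ge\beta-n=(a-1)n-\alpha>(a-1)n\,\frac{p-1}p\ge a(p-1).
\]
Thus $\sigma\ge p$.

It follows that $\sum c_ip_i\le1$, so $\ord_F\cM_Y\le\ord_F(xy)$ for every $F$ with center $Q_0$. The pair $(Y,\{xye=0\})$ is log canonical at $Q_0$. Therefore $F$ has log discrepancy at least $\ord_Fe\ge1$ for $(Y,\cM_Y)$.
\end{proof}

\noindent\textbf{Type (E).} Make the same construction with $X=\{xy=z^2+u^3\}$ and the weights $(1,5,3,2,-1)$ for $(x,y,z,u,e)$. Then $k_E=4$, and $E$ is crepant. The only singular point of $Y$ is $Q_y$. Its Kawamata blow-up has weights $\frac15(2,3,1)$ in $z,u,e$. The monomials $y^{\lceil m/5\rceil}e^{5\lceil m/5\rceil-m}$ show that its exceptional divisor $F$ satisfies
\[
\textstyle5\ord_F\cM_Y\le\sum_{i\ge0}c_i(5\lceil m_i/5\rceil-m_i)\le5-4=1 .
\]
The point $Q_0$ is a base point of $\cM(m)_Y$ only for $m=1$, so $\mult_{Q_0}\cM_Y\le\sum_{i\ge0}c_i\le1$. The other points are handled as before. So $(Y,\cM_Y)$ is canonical.

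\noindent\textbf{Type (O).} Take a node $P\in X$ and $\cM(m)=\fm^m$. The blow-up $Y$ of $P$ is smooth, its exceptional divisor $E$ is crepant, and $\cM_Y$ is free.

In each type $(X,\sum_{i\ge1}c_i\cM(m_i)+\eps\fm)$ is canonical, $E$ is crepant, and $\ord_E\fm=1$. Take a log resolution of these systems that extracts $E$ and is an isomorphism over $X\setminus\{P\}$. Choose general members $S_i\in\cM(m_i)$. Their proper transforms and the exceptional divisors have simple normal crossings. Each exceptional divisor on the resolution has discrepancy at least $\eps$ for $(X,\sum c_iS_i)$, with equality for $E$. As $c_i\le1$, the minimal log discrepancy at $P$ is $1+\eps$. Finally, $S_i$ is Cohen--Macaulay \cite[Corollary 5.25]{KM} and smooth outside $P$. Hence it is normal, and so prime near $P$.
\end{proof}

We turn to the converse. Let $f\colon Y\to X$ be a divisorial contraction of terminal threefolds which contracts $E$ to a point $P$ of index $n$. Write $K_Y=f^*K_X+\frac anE$. At a point $\frac1r(1,-1,b)$ of the basket of $Y$ we have $E\sim eK_Y$ for some $e$. Define $0\le v\le r/2$ by $v\equiv\pm eb\pmod r$, and let $v(f)$ be the sum of these numbers over the basket. We need the following part of Kawakita's classification.

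\begin{thm}[{\cite{K01}, \cite[Theorems 1.2 and 1.3, Table 3]{K05}}]\label{thm:K}
If $a\ge2$, one of the following holds.
\begin{enumerate}
\item[(K1)] $v(f)\le2$, and $f$ is analytically a weighted blow-up of a complete intersection in $\bC^4/\mu_n$ or $\bC^5/\mu_n$. The weights are $\frac1n(r_1,r_2,a,n)$ or $\frac1n(r_1,r_2,a,n,ha)$, where $an\mid r_1+r_2$ and $h\in\bN$. If $\gcd(a,n)=1$, then $\gcd(r_j,an)=1$, the divisor $E$ contains points of $Y$ of indices $r_1$ and $r_2$, and $\ord_E$ is the weighted order.
\item[(K2)] $v(f)\le2$ and $a/n\in\{1,2\}$.
\item[(K3)] $v(f)=2$ and $n=1$. Either $a=3$ and $E$ contains a point of $Y$ of index $4$, or $a=4$ and $E$ contains a point of $Y$ of odd index at least $5$.
\item[(K4)] $a=2$, $n\le2$, and $E$ is Cartier outside the cyclic quotient singularities of $Y$.
\end{enumerate}
If $P$ is smooth, then \textup{(K1)} holds.
\end{thm}

Here (K1) is the ordinary type of \cite{K05}. Cases (K2) and (K3) cover the types e1, e2, e3, and (K4) covers e5, e9, e11. The last sentence of (K1) is read off from Kawakita's equations, which are reproduced in \cite[\S3]{CCW}. In the notation used there, the $cD$ families have $(r_1,r_2)=(r,r+1)$ with $a\mid 2r+1$, and $(r,r+2)$ with $a\mid r+1$. The $cD/2$ families have $(r,r+2)$ with $a\mid r+1$ and $a,r$ odd, and $(r,r+4)$ with $(r+2)/a$ odd. For $cA/n$, coprimality follows from the condition that $(a-br_1)/n$ is an integer prime to $r_1$. In each family the initial forms define an integral complete intersection, which is smooth at the two coordinate points of weights $r_1,r_2$. By the weighted order of a semi-invariant function we mean the largest weighted order of a semi-invariant representative.

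The next lemma is a consequence of Kawakita's Riemann--Roch formula. For $n=1$ it goes back to \cite{K01,K03}.

\begin{lem}\label{lem:RR}
If $a=1$ or $v(f)\le2$, then $\ord_E\fm=1$.
\end{lem}

\begin{proof}
For $a=1$ use (T3). For $i\in\{0,1\}$ and $j\le0$, put
\[
d(i,j)=\dim f_*\mathcal O_Y(iK_Y+jE)/f_*\mathcal O_Y(iK_Y+(j-1)E).
\]
Let $\psi_r$ be the $r$-periodic function with $\psi_r(k)=k(r-k)/2r$ for $0\le k\le r$. By \cite[(2.6), (2.8)]{K05},
\[
d(1,j)-d(0,j)=\bigl(j-\tfrac12\bigr)\tfrac anE^3+\sum\bigl(\psi_r(jv)-\psi_r((j-1)v)\bigr),
\]
where the sum runs over the basket. Since $d(0,0)=1$ and $d(1,0)=0$, the case $j=0$ gives $\frac anE^3=2-2\sum\psi_r(v)$. As $4\psi_r(v)-\psi_r(2v)=v$, the case $j=-1$ then gives
\[
\dim\fm/f_*\mathcal O_Y(-2E)=d(0,-1)=d(1,-1)+3-v(f)>0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cong}
Let $Q\in E$ be a point of $Y$ of index $R\ge2$, with $\gcd(R,an)=1$. Let $F$ be a divisor with center $Q$ and discrepancy $1/R$ over $Y$, and put $\nu=R\ord_F$. If $T$ is an effective integral divisor and $nT+mE$ is Cartier at $Q$, then $\nu(T)\ge[m/a]_R$. In particular $\nu(E)\ge[-n/a]_R$.
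\end{lem}

\begin{proof}
By (T1), $\nu$ takes integer values on $\bQ$-Cartier integral divisors. Modulo $R$, it vanishes on Cartier divisors and $\nu(K_Y)\equiv-1$. Since $nK_Y-aE$ is Cartier, $a\nu(E)\equiv-n$. Also $n\nu(T)\equiv-m\nu(E)$. Hence $a\nu(T)\equiv m$, and we conclude from $\nu(T)\ge0$.
\end{proof}

We shall have to replace the index $R$ by a smaller modulus. For $r$ prime to $a$, put $\kappa_r(g)=(g-a[g/a]_r)/r$. This is the largest integer $\kappa$ with $g-\kappa r\in a\bZ_{\ge0}$, so $\kappa_r$ is superadditive. Moreover,
\begin{equation}\label{eq:kappa}
\kappa_r(g)\ge\kappa_R(g)\qquad\text{if } g\ge0,\ \ 0<r\le R,\ \ r\equiv R\pmod a .
\end{equation}
Indeed, $g-\kappa_R(g)r$ is divisible by $a$, and it is non-negative for either sign of $\kappa_R(g)$.

\begin{lem}\label{lem:reduce}
Fix a datum, $r\in\{\alpha,\beta\}$, and $R\ge r$ with $R\equiv r\pmod a$. Let $m\in\langle\alpha,\beta,a,n\rangle$ and write $m=g+(l-l')n$, with $g\in\Gamma$ and $l,l'\in\bZ_{\ge0}$. If $\nu\ge[g/a]_R+l[n/a]_R+l'[-n/a]_R$, then
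\[
\frac{m-a\rho_r(m)}r\ge\frac{m-a\nu}R .
\]
\end{lem}

\begin{proof}
The right side is at most $\Sigma_R:=\kappa_R(g)+l\kappa_R(n)+l'\kappa_R(-n)$. If $n\in\Gamma$, then $m\in\Gamma$, and the left side is $\kappa_r(m)\ge\kappa_R(m)\ge\Sigma_R$.

Suppose $n\notin\Gamma$, and put $\kappa=\kappa_R(-n)<0$. The integer $-n-\kappa r$ is divisible by $a$. It is non-negative, since otherwise $n\in\langle r,a\rangle$. So $\kappa_r(-n)\ge\kappa_R(-n)$. With \eqref{eq:kappa} this gives $\Sigma_r\ge\Sigma_R$. The left side is at least $\Sigma_r$ by the definition of $\rho_r$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $P\in X$ be a terminal threefold germ, and let $S_i\ni P$ be effective $\bQ$-Cartier integral divisors. Suppose that $c_i>0$ and $\mld_P(X,\sum c_iS_i)=1+\eps\ge1$. Then $c$ is $\eps$-admissible of type \textup{(O)}, of type \textup{(E)}, or of type \textup{(W)} with $n$ at most the index of $P$. If $P$ is smooth, then $c$ is of type \textup{(W)} with $n=1$.
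\end{prop}

\begin{proof}
We use induction on the index $n$ of $P$. Let $F_0$ compute the minimal log discrepancy. Pass to a small $\bQ$-factorialization. This does not increase indices, and the transforms of the $S_i$ contain the fiber over $P$. If the center of $F_0$ becomes a curve, then $c$ is of type (O) by (T5). So we may assume that $X$ is $\bQ$-factorial, affine, and smooth outside $P$.

For $L\gg0$, let $\cM_i$ be spanned by the canonical section of $\mathcal O_X(S_i)$ and by generators of $\fm^L\mathcal O_X(S_i)$. Its base locus is $P$. We have $\ord_F\cM_i\le\ord_FS_i$ for all $F$, with equality for $F_0$. Put $\cM=\sum_{i\ge1} c_i\cM_i$ and
\[
\phi(F)=k_F-\ord_F\cM
\]
for divisors $F$ with center $P$. Then $\min\phi=\eps$, and every $F$ with $\phi(F)=\eps$ also computes $\mld_P(X,\sum c_iS_i)$.

\begin{claim}\label{claim:small}
If $\phi(F)=\eps$ and $k_F\in\{2,1,\frac12,\frac13,\dots\}$, then $c$ is of type \textup{(O)}, or of type \textup{(W)} for a datum whose last entry divides $n$.
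\end{claim}

\begin{proof}[Proof of the Claim]
By (T1), $\ord_F\cM_i\in\bZ+\bZ k_F$. If $k_F=1$, we get type (O). If $k_F=2$, we get type (W) for $(1,1,2,1)$. If $k_F=1/n'$ with $n'\ge2$, put $m_i=n'\ord_F\cM_i$, so that $\sum_{i\ge1} c_im_i+\eps n'=1$. This is type (W) for $(1,n'-1,1,n')$, because $\Gamma=\bZ_{\ge0}$ and $\rho_r(m)\le m$ for this datum.
\end{proof}

Let $\tau\ge0$ be the largest number such that $(X,\cM+\tau\fm)$ is canonical. By (T4) there is a divisorial contraction $f\colon Y\to X$ of a divisor $E$ to $P$ with
\[
\phi(E)=\tau\ord_E\fm,\qquad\text{while}\qquad \phi(F)\ge\tau\ord_F\fm\ge\tau\ \text{ for all }F.
\]
The pair $(Y,\cM_Y+\tau\fm_Y)$ is canonical. Write $k_E=a/n$.

\smallskip
\noindent\textbf{Case 1: $\ord_E\fm\ge2$.} By Lemma \ref{lem:RR} we are in (K4), and $\ord_E\fm=2$ by (T3). If $\phi(E)=\eps$, apply Claim \ref{claim:small}. So assume $\eps<\phi(E)=2\tau$.

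Resolve the cyclic quotient points of $Y$ by successive Kawamata blow-ups. This is the economic resolution $Z\to Y$ of these points, and its exceptional divisors have discrepancy less than $1$ over $Y$ \cite[(5.7)]{Re}. Repeated use of Lemma \ref{lem:Kaw} shows that $(Z,\cM_Z)$ is canonical. The exceptional divisors $E_j$ of $Z\to X$ cover the fiber over $P$, and they are Cartier by (K4). Hence every $F$ with center $P$ satisfies
\[
\textstyle\phi(F)\ge\sum_j\phi(E_j)\ord_FE_j\ge\min_j\phi(E_j).
\]
So $\phi(E_j)=\eps<2\tau$ for some $E_j\ne E$. This forces $\ord_{E_j}\fm=1$, and hence $\ord_{E_j}E\le\frac12$. Therefore $k_{E_j}<1+\frac2n\cdot\frac12=1+\frac1n$. As $nk_{E_j}\in\bN$ and $n\le2$, we get $k_{E_j}\in\{\frac12,1\}$, and Claim \ref{claim:small} applies.

\smallskip
In the remaining cases $\ord_E\fm=1$, so $\phi(E)=\tau=\eps$. Claim \ref{claim:small} settles $a=1$ and (K2). It also settles (K4). Put $\cM_0=\fm$ and $m_i=n\ord_E\cM_i$. For any $\nu$ as in Lemma \ref{lem:cong} we then have
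\begin{equation}\label{eq:basic}
\sum_{i\ge0}c_im_i=a,\qquad\sum_{i\ge0}c_i\,\nu(\cM_{i,Y})\le1 .
\end{equation}
By (T2), such a $\nu$ exists at every point of $E$ whose index $R\ge2$ is prime to $an$.

\smallskip
\noindent\textbf{Case 2: (K3) holds.} Let $R$ be the index given by (K3). Lemma \ref{lem:cong} and \eqref{eq:basic} give $\sum_{i\ge0}c_i[m_i/a]_R\le1$. If $a=3$, then $[m/3]_2\le[m/3]_4$, so $c$ is of type (W) for $(1,2,3,1)$.

If $a=4$, choose $r\in\{3,5\}$ with $r\equiv R\pmod4$. The inequality above is equivalent to $\sum_{i\ge0} c_i\kappa_R(m_i)\ge0$. By \eqref{eq:kappa} it remains true with $r$ in place of $R$. For $r=3$ this is type (W) for $(1,3,4,1)$. For $r=5$ it is type (E), because $[m/4]_5=5\lceil m/5\rceil-m$.

\smallskip
\noindent\textbf{Case 3: (K1) holds and $h:=\gcd(a,n)>1$.} As in \cite{K05}, take the cyclic cover of degree $h$ associated with $\frac nhK_X$. It is \'etale outside $P$, and it is terminal of index $n/h$. It is unramified along $E$, because $f^*(\frac nhK_X)=\frac nhK_Y-\frac ahE$ is integral. Under pull-back, the log discrepancy of a divisor is multiplied by its ramification index \cite[proof of 5.20]{KM}. So the pull-back of $(X,\sum c_iS_i)$ again has minimal log discrepancy $1+\eps$, and the induction hypothesis applies.

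\smallskip
\noindent\textbf{Case 4: (K1) holds and $\gcd(a,n)=1$.} Let $\alpha$ and $\beta$ be the residues of $r_1$ and $r_2$ modulo $an\ge2$. Then $(\alpha,\beta,a,n)$ is a datum. Multiply all weights by $n$, and call the fourth coordinate $u$. It has weight $n$, and the other coordinates have weights in $\Gamma$. A general member of $\cM_i$ is defined by a semi-invariant power series $\xi$ of weighted order $m_i$. Thus $m_i\in\langle\alpha,\beta,a,n\rangle$, and all monomials of $\xi$ have weights in $m_i+n\bZ_{\ge0}$.

Let $(r,R)$ be $(\alpha,r_1)$ or $(\beta,r_2)$. We must prove $\sum_{i\ge0}c_i\rho_r(m_i)\le1$, and we may assume $r\ge2$. Take $\nu$ at the point of index $R$. Some monomial of $\xi$ has $\nu$-value at most $\nu(\xi)$. Write it as $\eta u^l$, where $\eta$ does not involve $u$ and has weight $g\in\Gamma$. Then $g+ln=m_i+l'n$ with $l'\ge0$. Apply Lemma \ref{lem:cong} to the three divisors $f^*\operatorname{div}(\eta)-\frac gnE$, $f^*\operatorname{div}(u)-E$ and $E$. We obtain
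\[
\nu(\cM_{i,Y})\ge\nu(\eta u^l)-\tfrac{m_i}n\nu(E)\ge[g/a]_R+l[n/a]_R+l'[-n/a]_R .
\]
Lemma \ref{lem:reduce} and \eqref{eq:basic} now give
\[
\frac ar\Bigl(1-\sum_{i\ge0}c_i\rho_r(m_i)\Bigr)\ge\frac aR\Bigl(1-\sum_{i\ge0}c_i\,\nu(\cM_{i,Y})\Bigr)\ge0 .
\]
So $c$ is of type (W). A smooth point always falls under this case, with $n=1$.
\end{proof}

Propositions \ref{prop:exist} and \ref{prop:nec} together prove Theorem \ref{thm:mld}.

\section{Classification of $\cT^\eps_3(I,J)$}

In this section we pass from minimal log discrepancies to thresholds, and then specialize to $B=0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given a vector as in the statement, take $X$ and $S_i$ from Proposition \ref{prop:exist}. Put $B=\sum b_iS_i$ and $D=\sum d_iS_i$. By \eqref{eq:curves} and \cite[Corollary 2.31]{KM}, the pair $(X,B+tD)$ is $\eps$-canonical outside $P$. Its minimal log discrepancy at $P$ is $1+\eps$, and $P$ lies on $D$. So $\ct_\eps(X,B;D)=t$.

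Conversely, let $t=\ct_\eps(X,B;D)>0$. Let $\pi\colon X'\to X$ be a minimal model over $X$ of a resolution. Thus $X'$ is $\bQ$-factorial and terminal, and $K_{X'}$ is $\pi$-nef. For $0\le\lambda\le t$ we have
\[
K_{X'}+B_{X'}+\lambda D_{X'}=\pi^*(K_X+B+\lambda D)+A_\lambda ,
\]
with $A_\lambda\ge0$ exceptional. The negativity lemma gives $B_{X'}+\lambda D_{X'}-A_\lambda\ge0$. So $A_\lambda=0$ on $[0,t]$, and hence for all $\lambda$. We may therefore replace $X$ by $X'$ without changing the threshold or the coefficients.

Whether $(X,B+\lambda D)$ is $\eps$-canonical is decided by a finite set of exceptional divisors that does not depend on $\lambda$ \cite[Corollary 2.32]{KM}. So some exceptional $F$ with $\ord_FD>0$ has discrepancy exactly $\eps$ for $(X,B+tD)$. Let $S_i$ be the components of $B+tD$ that contain the center of $F$, and let $c_i=b_i+td_i$ be their coefficients. Some $d_i$ is non-zero. The vector $c$ is $\eps$-admissible, by Proposition \ref{prop:nec} if the center is a point and by (T5) if it is a curve.

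Since $X$ is $\bQ$-factorial, any two of the $S_i$ have a curve in common, and $X$ is smooth at its generic point. Blowing up such a curve, or a curve in a single $S_i$, gives \eqref{eq:curves}.
\end{proof}

\begin{rem}\label{rem:red}
We record three complements.

(1) The functions $\rho_r$ and $\lceil\,\cdot\,/5\rceil$ are subadditive. Hence, when $J=\bZ_{\ge0}$, we may replace the vector in Theorem \ref{thm:main} by the vector formed by the non-zero $b_i$ and by $t$, with multiplicities $m_i$ and $m=\sum d_im_i$. This preserves the type, the datum and \eqref{eq:curves}. In the same way, equal entries of an admissible vector may be replaced by one such entry, adding their multiplicities.

(2) If $X$ is terminal, then $X'\to X$ is small, so in type (W) we may take $n$ to be at most the largest index of a point of $X$. For $\eps=0$, type (O) is contained in type (W) for $(1,1,2,1)$, by doubling the multiplicities. So Propositions \ref{prop:exist} and \ref{prop:nec} show that $\cT^0_{3,\sm}(I,J)$ is given by exactly the vectors of type (W) with $n=1$.

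(3) Suppose that $\eps=0$ and that a vector of type (W) has all its multiplicities in $\Gamma$. By Lemma \ref{lem:arith}, it is also of type (W) for $(\alpha,\beta,an,1)$, with multiplicities $nm_i$.
\end{rem}

For a vector of type (W), Lemma \ref{lem:arith}(2) turns the equation $\sum_{i\ge0}c_im_i=a$ into the equivalent equation
\begin{equation}\label{eq:delta}
\sum_{i\ge0}c_i\,\delta(m_i)=\frac{1-\sum_{i\ge0}c_i[m_i/a]_\alpha}{\alpha}+\frac{1-\sum_{i\ge0}c_i[m_i/a]_\beta}{\beta}.
\end{equation}
The right side is non-negative by Lemma \ref{lem:arith}(1).

\begin{lem}\label{lem:one}
If a vector $(t)$ with one entry is of type \textup{(W)}, then its multiplicity $m$ lies in $\Gamma$.
\end{lem}

\begin{proof}
Suppose not. Then $\alpha,\beta,a\ge2$ and $\delta(m)=-1$, so $nm<\alpha\beta$. By \eqref{eq:delta},
\[
0<t\le\eps\,\delta(n)\le\eps n^2/(\alpha\beta).
\]
This gives $tm<n\eps$. It also gives $\delta(n)\ge1$, so $n\ge2$. Note that $t\le 1$, since $\delta(m)=-1$ implies $\rho_\alpha(m)\ge1$. Proposition \ref{prop:exist} and (T2) therefore give $n\eps\le1$. Then $a=tm+n\eps<2$, a contradiction.
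\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noB}]
By Remark \ref{rem:red}(1), we need only consider vectors $(t)$ with $t\le1-\eps$. These are realized by prime divisors. By Lemma \ref{lem:one}, types (O) and (W) give exactly $C_\eps\cap(0,1-\eps]$.

Type (E) gives the numbers $t=(4-\eps)/m$ with $t\lceil m/5\rceil+\eps\le1$. For $m=5$ this condition is $t\le1-\eps$, and for $m=2$ it fails. For every other $m$ we have $[m/4]_3\le\lceil m/5\rceil$, so $t$ is also of type (W) for $(1,3,4,1)$.
\end{proof}

By Remark \ref{rem:red}(2) and (3), $C_0\cap(0,1]=\cT^{\can}_{3,\sm}$. This recovers \eqref{eq:CCW}. The case $\eps=0$ of the next statement is the comparison with plane curves in \cite{CCW}.

\begin{cor}\label{cor:plane}
Let $0<t\le1$ and $\eps\ge0$. There is an effective integral divisor $S\ni0$ with $\mld_0(\bC^3,tS)=1+\eps$ if and only if there is an effective integral divisor $C\ni0$ with $\mld_0(\bC^2,tC)=\eps$.
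\end{cor}

\begin{proof}
Given $C$, take $S=C\times\bC$. Given $S$, the vector $(t)$ is of type (W) with $n=1$, and its multiplicity $m$ lies in $\Gamma$. Put $p=[m/a]_\beta$, $q=[m/a]_\alpha$ and
\[
\textstyle C=\operatorname{div}\bigl(x^py^q\prod_{j=1}^{\delta(m)}(x^\beta-jy^\alpha)\bigr).
\]
The exceptional curve of the $(\alpha,\beta)$-blow-up has log discrepancy $a-tm=\eps$. Away from the origins of the two charts the total transform of $C$ has normal crossings, so no smaller value occurs there. At the origin of the chart $\bC^2_{y,e}/\frac1\alpha(a,-1)$ the pair is toric. A lattice point $\frac1\alpha(i,j)$ with $i,j\ge1$ has log discrepancy
\[
\frac{i(1-tq)+j\eps}\alpha\ge\eps\,\frac{i[1/a]_\alpha+j}\alpha\ge\eps,
\]
because $\alpha$ divides $i[1/a]_\alpha+j$. The other chart is symmetric.
\end{proof}

\section{Comparison of $\cT^0_3(I)$ with $\cT^0_{3,\sm}(I)$}

In this section $\eps=0$, and vectors are taken in the form given by Remark \ref{rem:red}(1).

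\begin{proof}[Proof of Theorem \ref{thm:compare}(1)]
Let $t\in\cT^0_3(I)\setminus\cT^0_{3,\sm}(I)$ come from $(b_1,\dots,b_s,t)$, with multiplicities $m_1,\dots,m_s,m$. We have $b_i\ge1/N$, and $Ntm$ is an integer. We first show that $tm\le4N^2$. This is clear in types (O) and (E). In type (W), assume $\alpha\le\beta$. By Remark \ref{rem:red}(3), some multiplicity lies outside $\Gamma$.

\noindent\textbf{Case 1: $\delta(m_i)=-1$ for some $i$.} The integers $p=[m_i/a]_\beta$ and $q=[m_i/a]_\alpha$ are at most $N$, and $p\alpha+q\beta>\alpha\beta$. Hence $\alpha<2N$. As $q\le\alpha-1$, we also get $\beta<p\alpha<2N^2$. So $tm\le a<4N^2$.

\noindent\textbf{Case 2: $\delta(m)=-1$.} By \eqref{eq:delta}, $\delta(m_i)\ge1$ for some $i$. Then $\alpha\beta\le nm_i\le Nan\le2N\beta$, so $\alpha\le2N$. Since $\delta(m)=-1$, we have $nm<[m/a]_\beta\,\alpha$. Thus $tm<\alpha\le2N$.

It follows that $t=A/M$ in lowest terms, with $A\le4N^3$. If $A=1$, then $(t)$ is of type (O). If $A\ge2$ and $M\ge A^2$, then $(t)$ is of type (W) for $(1,A-1,A,1)$, with multiplicity $M$. In both cases $t$ would be attained on a smooth threefold. So $M<A^2\le16N^6$. As $t\le1$, only finitely many $t$ occur.
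\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}(2)]
For $j\in\bN$ put $t_j=(4-5b)/(5j)$. The vector $(b,t_j)$ is of type (E) with multiplicities $(5,5j)$, and it satisfies \eqref{eq:curves}. Suppose that $t_j\in\cT^0_{3,\sm}(I)$. Then $bm_1+t_jm=a$ is a relation of type (W) with $n=1$. Since $b$ is irrational, $4m_1=5a$, and so $4\mid\alpha+\beta$. Since $b>\frac12$, the integers $p=[m_1/a]_\beta$ and $q=[m_1/a]_\alpha$ are $0$ or $1$. Lemma \ref{lem:arith}(2) gives
\[
(5-4p)\alpha+(5-4q)\beta=4\delta(m_1)\alpha\beta .
\]
So $\alpha$ and $\beta$ both divide $5$, which contradicts $4\mid\alpha+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}(3)]
Fix an irrational $\theta\in(0,\frac12)$. Take a sequence of pairs of primes $\alpha,a\to\infty$ with $\alpha/a\to\theta$, and put $\beta=an-\alpha$. All statements below are for large $a$. Then $(\alpha,\beta,a,n)$ is a datum and $n\notin\Gamma$.

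Choose $0<\sigma_\alpha,\sigma_\beta<t<a^{-2}$ such that $1,t,\sigma_\alpha,\sigma_\beta$ are linearly independent over $\bQ$. Put
\[
b_1=\frac{1-\sigma_\beta-t[n/a]_\beta}n,\qquad
b_2=\frac{1-\sigma_\alpha-t[n/a]_\alpha}n,\qquad
b_3=\frac1n\Bigl(t+\frac{\sigma_\alpha}\alpha+\frac{\sigma_\beta}\beta\Bigr).
\]
Then $b_1,b_2\to1/n$ and $b_3/t\to1/n$. On the multiplicities $(\alpha,\beta,\alpha\beta,n)$, the functions $\rho_\beta$, $\rho_\alpha$ and $\delta$ take the values
\[
(n,0,0,[n/a]_\beta),\qquad(0,n,0,[n/a]_\alpha),\qquad(0,0,n,-1).
\]
By \eqref{eq:delta}, $c=(b_1,b_2,b_3,t)$ is of type (W). It satisfies \eqref{eq:curves}, so $t\in\cT^0_3(\{0,b_1,b_2,b_3\})$. The numbers $1,b_1,b_2,b_3$ span the same $\bQ$-vector space as $1,t,\sigma_\alpha,\sigma_\beta$, so they are linearly independent too.

Suppose that for every large $a$ in the sequence, $t$ is attained on a terminal threefold with all indices less than $n$. By Remark \ref{rem:red} we get a relation $\sum c_im_i'=a'$ of one of the three types. Linear independence forces
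\[
(m_1',m_2',m_3',m_4',a')=\mu\,(\alpha,\beta,\alpha\beta,n,a),\qquad\mu\in\bN .
\]
As $a'>4$, the type is (W), for a datum $(\alpha',\beta',a',n')$ with $n'<n$. From now on $\Gamma$, $\rho_r$ and $\delta$ refer to this datum. Put $\lambda=\mu n'$, so that $\alpha'+\beta'=\lambda a$.

\begin{claim}
After possibly interchanging $\alpha'$ and $\beta'$, we have $\alpha'=\alpha$ and $\lambda\le n$.
\end{claim}

\begin{proof}[Proof of the Claim]
Since $b_1>1/(n+1)$, the integers $p=[m_1'/a']_{\beta'}$ and $q=[m_1'/a']_{\alpha'}$ are at most $n$. By Lemma \ref{lem:arith}(2),
\[
\frac\alpha a=\frac{p\alpha'+q\beta'+\delta(m_1')\alpha'\beta'}{\alpha'+\beta'} .
\]
If $\alpha'$ or $\beta'$ were bounded along a subsequence, the limit $\theta$ would be an integer. So both tend to infinity, and therefore $\delta(m_1')=0$. Since $\alpha/a<1$, one of $p,q$ is zero, say $q$. Then $\lambda\alpha=p\alpha'$. As $\gcd(\lambda,\alpha')=1$, the integer $\alpha'>1$ divides the prime $\alpha$. So $\alpha'=\alpha$ and $\lambda=p$.
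\end{proof}

Pass to a subsequence on which $\mu$ and $n'$ are constant, and let $r\in\{\alpha',\beta'\}$. The ratio $r/a'$ has an irrational limit, and $r$ divides $a'[-n'/a']_r+n'$. Hence $[-n'/a']_r\to\infty$. Now consider an expression $\mu n=g+(l-l')n'$ as in the definition of $\rho_r$. If $g=0$, then $l\ge\mu n/n'$. If $g\ne0$, then $g\ge\alpha$, so $l'\ge(\alpha-\mu n)/n'$ and $l'[-n'/a']_r/r\to\infty$. Therefore
\begin{equation}\label{eq:rho4}
\rho_r(m_4')\ge\frac{\mu n}{n'}\,[n'/a']_r .
\end{equation}

By Lemma \ref{lem:arith}, the numbers
\[
\eta_i=\frac{n'm_i'}{\alpha'\beta'}-\frac{\rho_{\alpha'}(m_i')}{\alpha'}-\frac{\rho_{\beta'}(m_i')}{\beta'}
\]
are integers. The conditions in (W) give $\sum c_i\eta_i\ge0$. For $i=1,2$ the first term of $\eta_i$ tends to $0$, so $\eta_1,\eta_2\le0$. Clearly $\eta_3\le\lambda\beta/\beta'$. Since $n'\notin\Gamma$, inequality \eqref{eq:rho4} gives $\eta_4\le\frac{\mu n}{n'}\delta(n')=-\lambda n/n'^2$. Thus $b_3\beta/\beta'\ge tn/n'^2$. Letting $a\to\infty$, and using $\lambda\ge n'$, we get
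\[
\frac{n^2}{n-\theta}\le\frac{n'^2}{\lambda-\theta}\le\frac{n'^2}{n'-\theta}.
\]
But $x^2/(x-\theta)$ is strictly increasing for $x\ge1$, because $\theta<\frac12$. This contradicts $n'<n$.
\end{proof}

\end{document}
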